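# KERR–SCHILD BOOSTS AND THE COMPLETE SET OF LIMITS OF THE KERR–NEWMAN SOLUTION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all local limits of the Kerr–Newman family under $C^2$ convergence of the metric, allowing the mass, spin, charge, boost, base point and coordinates to vary arbitrarily. Apart from flat space there are six explicit families, and all of their members occur.

We then classify the limits in which the rest mass $M$, the Pauli–Lubanski invariant $MJ$ and the charge stay finite. In the uncharged massless case a curved limit exists exactly when $MJ$ tends to a non-zero value. This limit is unique. It is a finite-energy, non-impulsive pp-wave, singular on a parabola, which tends to the Aichelburg–Sexl shock as $MJ\to0$. The known twisting light-like limits cannot be reached with these invariants bounded.

## 1. Introduction

The field of a black hole moving at nearly the speed of light is a standard model for gravitational interactions at very high energy. For the Schwarzschild solution the limit at fixed energy is the shock wave of Aichelburg and Sexl [1]. For the rotating solutions several impulsive limits have been constructed [2–4]. They were compared by Adamo, Cristofoli and Tourkine [5], who found no long-range spin effects in the admissible ones.

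Burinskii and Magli [6] took another route. Boosting the complex source of the Kerr–Schild construction [7], they obtained non-impulsive light-like limits, including a twisting one to which they assigned a non-zero angular momentum. They stressed that the outcome depends on the limiting procedure, and proposed keeping $J$ fixed as the rest mass vanishes. The twisting geometry has recently been rederived and identified with planar Taub–NUT space [8, 9].

The question of which limits are possible at all goes back to Geroch [10]. Paiva, Rebouças and MacCallum [11] found the type D and flat limits of the Schwarzschild family, together with some plane waves, but left the completeness of the type N list open. Bengtsson, Holst and Jakobsson [12] asked whether the extremal limit of the Reissner–Nordström family has outcomes other than the two familiar ones. With rotation, particular limits are known: near-horizon limits [13], Penrose limits [14–16], and a near-ring limit of the Kerr–Sen solution [17]. With a cosmological constant, related families have been organized by conjugacy classes of symmetry generators [18, 19].

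Here we solve the local problem for the whole Kerr–Newman family. We use the fact that the Killing spinor [20] and its derivatives obey a closed differential system. The use of such systems to control limits is due to Geroch [10], and one for black holes appears in [21]. We choose variables in which the system stays regular when the Weyl tensor degenerates to type N, and prove that convergence of the curvature bounds these variables. The resulting metrics belong to known classes of exact solutions. The new results are the completeness of the list, the classification of limits with finite invariants and, to our knowledge, the finite-energy limit of Example I.

Section 2 sets up the system and Section 3 classifies the limits. Section 4 realizes the light-like ones by explicit boosts. Section 5 determines which limits have finite mass, spin invariant and charge. Supporting computations are in the Appendix.

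## 2. The Kerr–Newman solution as a closed system

We use signature $(-+++)$ and $G=c=1$. The dot product is complex bilinear. Two-forms act on vectors by $(ZX)_a=Z_{ab}X^b$, and products of two-forms are compositions. We put $(X\wedge Y)_{ab}=X_aY_b-X_bY_a$ and $B^+=B+i\,{*B}$.

The Kerr–Newman metric with mass $M\ge0$, rotation parameter $a=J/M\geq 0$ and charge $e$ has the Carter–Plebański form [22, 23]

$$g=-\frac Q\Sigma(d\tau+p^2d\sigma)^2+\frac P\Sigma(d\tau-r^2d\sigma)^2+\Sigma\Big(\frac{dr^2}Q+\frac{dp^2}P\Big),\tag{1}$$

$$\Sigma=r^2+p^2,\qquad Q=k+q^2-2mr+\epsilon r^2,\qquad P=k-\epsilon p^2 .$$

Here $\epsilon>0$ is an arbitrary normalization. In terms of Boyer–Lindquist coordinates, $r=\sqrt\epsilon\,r_{BL}$, $p=\sqrt\epsilon\,a\cos\theta$, and

$$m=\epsilon^{3/2}M,\qquad k=\epsilon^2a^2,\qquad q=\epsilon e.\tag{2}$$

We allow both signs of $r$ and impose no inequality between $M$, $a$ and $e$.

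Define

$$\rho=r+ip,\qquad \xi=\partial_\tau,\qquad U=(d\tau+p^2d\sigma)\wedge dr-i\,dp\wedge(d\tau-r^2d\sigma).$$

The form $U$ is self-dual and $U^2=1$. It splits the tangent space into a timelike plane ($\parallel$) and a spacelike plane ($\perp$), and

$$\nabla\rho=-U\xi,\qquad \Sigma\,\xi_\parallel^2=-Q,\qquad \Sigma\,\xi_\perp^2=P,\qquad \Sigma\,\Box r=Q'(r).\tag{3}$$

These fields are smooth on the extended spacetime and continuous in $a$. All covariant formulas therefore hold also on horizons, on the axis, and for $a=0$, where $p=0$.

For $(M,e)\ne(0,0)$ introduce

$$s=\sqrt{m+q^2},\qquad \kappa=q^2/s^2\in[0,1],\qquad \chi=s\rho U,\qquad w=\rho\nabla\rho,$$

$$F=1-\kappa-\frac\kappa{\bar\rho},\qquad \Phi=\frac{2(1-\kappa)r-\kappa}{\Sigma}.$$

Regarded as a function of $z=\rho^2/2$ and $\bar z$, $\Phi$ satisfies

$$\Phi_z=-F/\rho^3,\qquad \Phi_{zz}=3F/\rho^5,\qquad \Phi_{z\bar z}=-\kappa/\Sigma^3.\tag{4}$$

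As shown in the Appendix, with $s$ and $\kappa$ constant,

$$\begin{aligned}
&\nabla\rho=w/\rho,\qquad \nabla_X\chi=s\,(X\wedge\xi)^+,\qquad \nabla_a\xi_b=s\,{\rm Re}\,(F\chi_{ab}/\rho^3),\\
&\nabla w=\xi\otimes\xi+\Big(\frac{s^2F}{2\rho}-\xi^2\Big)g+\frac{\bar F}{2\bar\rho^3}\,\chi\bar\chi .
\end{aligned}\tag{5}$$

The Weyl and Ricci tensors are

$$C=-{\rm Re}\Big[\frac F{\rho^5}\big(3\chi\otimes\chi+s^2\rho^2I\big)\Big],\qquad {\rm Ric}=-\frac{\kappa}{\Sigma^3}\,\chi\bar\chi,\tag{6}$$

where $I_{abcd}=g_{ac}g_{bd}-g_{ad}g_{bc}+i\varepsilon_{abcd}$.

Since $w=-\rho U\xi$ and $U\bar U$ is real, we have the algebraic relations

$$\chi^2=s^2\rho^2,\qquad \chi\xi=-sw,\qquad \chi w=-s\rho^2\xi,\qquad \bar\chi w\ \text{ is real}.\tag{7}$$

The constants $\epsilon$ and $k$ are recovered from

$$\epsilon=s^2\Phi-\xi^2,\qquad 2k=w\cdot\bar w-\epsilon(r^2-p^2)+s^2\Sigma\Phi.\tag{8}$$

The advantage of these variables is that (5)–(8) remain regular at $s=0$.

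Along a null geodesic with affine tangent $n$, the quantities

$$E=\xi\cdot n,\qquad \mu=\tfrac12\,\chi n\cdot\bar\chi n$$

are constant. Here $\mu=s^2K$, where $K=\Sigma n_\perp^2$ is Carter's constant. Equation (5) gives

$$\ddot z=E^2-\mu\bar F/\bar\rho^3.\tag{9}$$

By (6), the tidal operator $R_{acbd}n^cn^d$ on the screen $n^\perp/n$ has largest eigenvalue

$$T=\mu\big(3|F|\,|\rho|^{-5}+\kappa|\rho|^{-6}\big).$$

Since $|F|\le1-\kappa+\kappa/|\rho|$ and $1-\kappa\le|F|+\kappa/|\rho|$,

$$\tfrac12\mu G\le T\le4\mu G,\qquad G=(1-\kappa)|\rho|^{-5}+\kappa|\rho|^{-6}.\tag{10}$$

## 3. Limits generated by the data at one point

Let $g_j$ be metrics on a four-manifold $N$, each admitting a local isometry into an extended Kerr–Newman spacetime with parameters $(M_j,a_j,e_j)$. If $g_j$ converges in $C^2$ on compact sets to a Lorentzian metric $g$, we call $g$ a *limit*. The isometries are arbitrary, so this includes every choice of boost and coordinates.

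The *data* at a point are the components $y=(s,\kappa,\rho,\chi,\xi,w)$ in an oriented orthonormal frame.

**Lemma 1.** *If a spacetime carries a solution of (5), (6), then its metric and these fields, written in normal coordinates, are determined near the origin by the data there. They are analytic functions of the coordinates and of $y$ for $\rho\neq0$, including at $s=0$.*

*Proof.* Along the geodesic $\exp(tX)$, in a parallel frame, (5) is an autonomous system of ordinary differential equations, analytic for $\rho\ne0$. It has a solution on $0\le t\le1$ for all small $X$, locally uniformly in $y$. Equation (6) then gives the curvature along the geodesic.

The metric in normal coordinates is $(\exp^*g)_X(V,V)=\mathcal J(1)\cdot\mathcal J(1)$, where $\mathcal J$ is the Jacobi field with $\mathcal J(0)=0$ and $\dot{\mathcal J}(0)=V$. The claim follows from analytic dependence on initial values and parameters. ∎

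We write $g_y$ for this metric. The next lemma is the main estimate.

**Lemma 2.** *Let $g=\lim g_j$ have non-zero curvature at $x_0$. Choose convergent $g_j$-orthonormal frames at $x_0$, and choose $\epsilon_j$ so that $|\rho_j(x_0)|=1$. Then a subsequence of the data $y_j$ converges to some $y$ with $\chi\ne0$, and $g$ is isometric to $g_y$ near $x_0$.*

*Proof.* Pass to a subsequence on which the orientations agree. The curvature components at $x_0$ are bounded. Let $\|\chi\|^2=\sum_i|\chi_{0i}|^2$, which defines a norm on self-dual forms.

By (6), $R_{00}=\kappa\|\chi\|^2$ is bounded. The self-dual Weyl tensor is bounded, and its eigenvalues are fixed non-zero multiples of $s^2F/\rho^3$. Hence $s^2F$ is bounded, and then so is $F\chi\otimes\chi$. At $|\rho|=1$ we have $|F|+2\kappa\ge1$. Thus $\chi_j$ is bounded, and so is $s_j$ by (7).

Pass to a subsequence on which $s_j,\kappa_j,\rho_j,\chi_j$ converge. The limit $\chi$ is non-zero, since the curvature (6) is $O(\|\chi\|^2)$.

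It remains to bound $\xi_j$ and $w_j$. Take a null vector $n$, with fixed frame components, outside the at most two principal null directions of $\chi$. Then $\mu_j$ has a positive limit. The $g_j$-geodesics with initial tangent $n$ converge in $C^1$ on an interval $[-\delta,\delta]$, so $T_j(t)$ converges uniformly to a continuous function. By (10) this function is positive at $t=0$, and we shrink $\delta$ so that it is positive throughout.

The quantity $G$ lies between $|\rho|^{-5}$ and $|\rho|^{-6}$. Therefore (10) bounds $|\rho_j(t)|$ above and away from zero, uniformly in $j$ and $t$. Equation (9) now says that $\ddot z_j=E_j^2+O(1)$, with $z_j$ bounded and $E_j$ constant. Hence

$$z_j(\delta)+z_j(-\delta)-2z_j(0)=E_j^2\delta^2+O(1),\qquad z_j(\delta)-z_j(-\delta)=2\delta\,\dot z_j(0)+O(1).$$

So $E_j=\xi_j\cdot n$ and $\dot z_j(0)=w_j\cdot n$ are bounded. Four linearly independent choices of $n$ bound $\xi_j$ and $w_j$.

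Along a further subsequence $y_j\to y$, and $g_{y_j}\to g_y$ by Lemma 1. The exponential maps converge in $C^1$, so also $g_{y_j}=\exp_j^*g_j\to\exp^*g$. ∎

By (8), $\epsilon_j$ and $k_j$ converge along this subsequence to limits $\epsilon,k\ge0$. The limiting fields satisfy (5)–(8) near $x_0$.

We now list the candidates. In the first four families $m\ge0$ and $m+q^2>0$.

**(D1)** The Kerr–Newman metrics.

**(D2)** The near-horizon metrics [13], with $M^2=a^2+e^2>0$ and $\Sigma=M^2+a^2\cos^2\theta$:

$$g=\Sigma\Big(-x^2dt^2+\frac{dx^2}{x^2}+d\theta^2\Big)+\frac{(M^2+a^2)^2\sin^2\theta}{\Sigma}\Big(d\phi+\frac{2Ma\,x\,dt}{M^2+a^2}\Big)^2 .$$

For $a=0$ this is the Bertotti–Robinson metric.

**(D3)** The metrics (1) with $\epsilon=0$ and $k>0$.

**(D4)** The planar Taub–NUT metrics, with $Q=q^2-2mr$ and $\Sigma=r^2+b^2$:

$$g=-\frac Q\Sigma(dt-2bx\,dy)^2+\Sigma\Big(\frac{dr^2}Q+dx^2+dy^2\Big).$$

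The last two families are pp-waves,

$$g=-2\,du\,dv+|d\zeta|^2+H\,du^2,\qquad \zeta=x+iy,\tag{11}$$

with constants $\kappa\in[0,1]$ and $E\in\mathbb R$.

**(N1)** For $\alpha>0$, on the double cover of the region $z\ne0$,

$$H=\alpha^{-2}\Phi,\qquad z=\tfrac12E^2u^2+\alpha\zeta .$$

**(N2)** The plane waves

$$H={\rm Re}(\Phi_{zz}\zeta^2)+\Phi_{z\bar z}|\zeta|^2,\qquad z''=E^2+\Phi_{\bar z},$$

where the coefficients are evaluated on any solution $z(u)\neq0$ of the second equation.

The first four families are limits:

- (D2) is the smooth limit of extreme Kerr–Newman in which $r_{BL}\to M$ at fixed $\theta$ [13].
- (D3) is the limit $\epsilon\to0$ of (1).
- (D4) is the limit $k\to0$ of (D3) after substituting $p=b+\sqrt k\,x$, $\sigma=-y/\sqrt k$ and $\tau=t-b^2\sigma$.

Their curvature does not vanish, because the eigenvalues $s^2F/\rho^3$ and $q^2/\Sigma^2$ are never both zero. By Lemma 2 they carry solutions of (5), (6). On (D2), $r$ is constant and $p$ takes all values with $P\geq0$. On (D4), $p=b$.

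**Theorem 1.** *Let $g$ be a limit with non-zero curvature at $x_0$. Then $g$ is analytic in normal coordinates near $x_0$. On a dense open subset of a neighbourhood of $x_0$ it is locally isometric to one fixed member of (D1)–(D4), (N1), (N2). Conversely, every member of these families is locally a $C^\infty$ limit.*

The dense subset only serves to exclude horizons, where the displayed coordinates fail.

*Proof.* Take the data given by Lemma 2.

*Case $s>0$.* The form $U=\chi/(s\rho)$ is defined, and (3) passes to the limit. The group $SO(1,3)$ acts transitively on self-dual forms with $U^2=1$. The stabilizer of $U$ contains the boosts and the map $-1$ in the timelike plane, and the rotations in the spacelike plane. It follows from (3) that, among points with $Q\ne0$, the data are determined up to a change of frame by $(m,q^2,\epsilon,k,r,p)$. The same holds among points with $\xi_\parallel=0$.

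Suppose the analytic function $Q(r)$ does not vanish identically near $x_0$. Then $Q\ne0$ on a dense open set, and $P\ge0$ by (3). At each point of this set the data coincide with data of:

- (D1), if $\epsilon>0$;
- (D3), if $\epsilon=0$ and $k>0$;
- (D4), if $\epsilon=k=0$. In this case $\xi_\perp=0$, so $p$ is a constant $b$.

Lemma 1 supplies the local isometry.

Suppose instead that $Q(r)$ vanishes identically near $x_0$. As a polynomial, $Q$ is non-zero, because $m+q^2>0$ and $k\geq0$. Hence $r$ is constant, and (3) gives $\xi_\parallel=0$ and $Q'(r)=0$. A double root of $Q$ requires $\epsilon>0$ and $M^2=a^2+e^2$, with $M,a,e$ defined by (2). The data are then those of (D2) at the same value of $p$, and Lemma 1 applies again.

*Case $s=0$.* By (7), $\chi$ is a non-zero null self-dual form. In a suitable null coframe at $x_0$ it equals $du\wedge d\zeta$, whose kernel is spanned by $du$ and $d\zeta$. The vectors $\xi$ and $w$ lie in this kernel and $\xi$ is real. Therefore

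$$\xi=E\,du,\qquad w=\alpha\,d\zeta+\beta\,du,\qquad E\in\mathbb R.\tag{12}$$

Since $\bar\chi w=2\alpha\,du$ is real, $\alpha$ is real. Reversing all four frame vectors preserves $\chi$, so we may take $\alpha\ge0$.

We now exhibit these data on the waves. For any metric (11), $du$ and $\chi=du\wedge d\zeta$ are parallel, and

$$\chi\bar\chi=-2\,du^2,\qquad \nabla d\zeta=H_{\bar\zeta}\,du^2,\qquad R_{uiul}=-\tfrac12H_{,il}\quad(i,l\in\{x,y\}).$$

The other independent curvature components vanish. Put $\xi=E\,du$ and $w=dz$. Then (5), (6) with $s=0$ reduce to

$$\nabla dz=(E^2+\Phi_{\bar z})\,du^2,\qquad H_{\zeta\zeta}=\Phi_{zz},\qquad H_{\zeta\bar\zeta}=\Phi_{z\bar z}.$$

Both (N1) and (N2) satisfy these equations.

If $\alpha>0$, the surface $u=0$ of (N1) contains a point with any prescribed $\rho\ne0$. A null rotation $d\zeta\mapsto d\zeta+c\,du$ fixes $\chi$ and $\xi$ and produces any $\beta$. If $\alpha=0$, take the member of (N2) with the prescribed $\rho(0)$ and with $z'(0)=\beta$. In both cases Lemma 1 identifies $g$.

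The converse has been shown for (D1)–(D4). For (N1) and (N2) it is proved in Examples I and II below. ∎

## 4. Light-like limits: examples and behaviour of singularities

In rest-frame coordinates $X^a$, the Kerr–Schild form of the solution is [7]

$$g=\eta+\frac{2MR-e^2}{|\rho_0|^2}\,l\otimes l,\qquad l=dX^0+\nu_i\,dX^i,\tag{13}$$

where $\rho_0=R+ia\cos\theta$ satisfies $\rho_0^2=(X^1)^2+(X^2)^2+(X^3+ia)^2$, and $\nu$ is the unit vector

$$\nu=\Big(\frac{RX^1+aX^2}{R^2+a^2},\ \frac{RX^2-aX^1}{R^2+a^2},\ \frac{{\rm Im}\,\rho_0}a\Big).$$

### *Example I. A massless limit of finite energy*

We move the origin to the singular ring and boost along its tangent:

$$X^0-X^2=2\gamma u,\qquad X^0+X^2=v/\gamma,\qquad X^1=a+x,\qquad X^3=y.$$

This is a Poincaré transformation whose Lorentz factor is asymptotic to $\gamma$, and $\eta=-2\,du\,dv+|d\zeta|^2$. Keep $\mathcal E\geq0$, $\ell>0$ and $e$ fixed, and set

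$$M=\mathcal E/\gamma,\qquad a=\ell\gamma^2 .$$

Then

$$\rho_0^2=2a\zeta+|\zeta|^2+\Big(\gamma u-\frac v{2\gamma}\Big)^2,$$

so $\rho_0/\gamma\to\hat\rho$, where $\hat\rho^2=u^2+2\ell\zeta$.

On compact sets with $\hat\rho\ne0$ we have $R,X^2=O(\gamma)$. Hence $\nu_1,\nu_3=O(\gamma^{-1})$ and $1+\nu_2=O(\gamma^{-2})$, which gives

$$l=d(X^0-X^2)+(1+\nu_2)\,dX^2+\nu_1dx+\nu_3dy=2\gamma\,du+O(\gamma^{-1}).$$

The same estimates hold for all derivatives. Thus (13) converges smoothly to

$$\boxed{\,g=-2\,du\,dv+|d\zeta|^2+4\,\frac{2\mathcal E\,{\rm Re}\,\hat\rho-e^2}{|\hat\rho|^2}\,du^2,\qquad \hat\rho=\sqrt{u^2+2\ell\zeta}\,.}\tag{14}$$

This is the general member of (N1) with $E\ne0$, under the identification

$$\ell=\frac\alpha{E^2},\qquad \mathcal E=\frac{1-\kappa}{4\alpha^2|E|},\qquad e^2=\frac\kappa{4\alpha^2E^2}.\tag{15}$$

The energy $M\gamma=\mathcal E$ is finite, and the charge needs no rescaling. A further boost multiplies $\mathcal E$ by some $\lambda>0$ and $\ell$ by $\lambda^{-2}$. Up to isometry, (14) therefore depends only on $e^2$ and on

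$$W=\mathcal E^2\ell=M^2a=MJ,$$

the length of the Pauli–Lubanski vector.

The singularity has a simple origin. The ring is contracted to an ellipse with semi-axes $\ell\gamma^2$ and $\ell\gamma$, whose radius of curvature at the vertex is $\ell$. In the limit it becomes the parabola $y=0$, $x=-u^2/(2\ell)$.

Let $e=0$, take $\zeta$ off the non-positive real axis, and use the sheet ${\rm Re}\,\hat\rho>0$. A function of $u$ alone can be subtracted from $H$ by shifting $v$, and for every $\ell$

$$\int_{-\infty}^\infty8\mathcal E\,{\rm Re}\Big[\frac1{\sqrt{u^2+2\ell\zeta}}-\frac1{\sqrt{u^2+2\ell}}\Big]du=-8\mathcal E\ln|\zeta|.\tag{16}$$

The integrand has the form $\ell^{-1/2}h(u/\sqrt\ell)$ with $h$ integrable. As $\ell\to0$ it therefore tends to $-8\mathcal E\,\delta(u)\ln|\zeta|$, the Aichelburg–Sexl profile. So the spin spreads the shock in $u$ and leaves the integrated profile unchanged, in keeping with [5].

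### *Example II. The remaining pp-waves*

Letting $E\to0$ in (N1) gives its members with $E=0$. Their singularity is straight, as in the near-ring limit of [17].

To obtain (N2), fix a solution $z_0(u)$ of $z_0''=E^2+\Phi_{\bar z}$, and define $c(u)$ by $z_0=\frac12E^2u^2+\alpha c$. In (N1) substitute

$$\zeta\mapsto\zeta+c(u),\qquad v\mapsto v+{\rm Re}(\bar c'\zeta)+h(u).$$

This adds $-2\,{\rm Re}(\bar c''\zeta)$ and an arbitrary function of $u$ to the profile. Since $\alpha\bar c''=\Phi_z(z_0)$, a suitable $h$ gives

$$H=\alpha^{-2}\big[\Phi(z_0+\alpha\zeta)-\Phi(z_0)-2\alpha\,{\rm Re}(\Phi_z(z_0)\zeta)\big].$$

As $\alpha\to0$ this converges smoothly to (N2). It is a Penrose limit [14] of (N1).

On relatively compact sets a limit of limits is again a limit, by a diagonal sequence. This completes the proof of Theorem 1.

### *Example III. Twisting limits*

Reverse the boost of Example I, so that $X^0+X^2=2\gamma u$ and $X^0-X^2=v/\gamma$. Take $M=m\gamma^3$, $e=q\gamma^2$ and $a=\ell\gamma^2$. Then

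$$\gamma(\nu_1+i\nu_3)\to Y=\frac{\hat\rho+u}\ell,\qquad \gamma^2(1+\nu_2)\to\tfrac12|Y|^2 .$$

The metric (13) converges to

$$g=\eta+\frac{2m\,{\rm Re}\,\hat\rho-q^2}{|\hat\rho|^2}\Big(dv+{\rm Re}(\bar Y\,d\zeta)+\tfrac12|Y|^2du\Big)^2 .$$

With $\epsilon=\gamma^{-2}$ in (2) we find $k=\ell^2$, so this is (D3). Its congruence is given by the Kerr function $\ell Y^2-2uY-2\zeta=0$.

The light-like solutions of [6] belong to (D4). That paper normalizes the Killing vector as $(1,\vec V)$, which means $\epsilon=1-V^2$. The coefficient in its Eq. (21) is then our $m$, and its complex distance is $\rho$, up to sign and conjugation. Both the parallel and the orthogonal boost have $\epsilon\to0$ and $k\to0$. The first gives $|b|$ equal to the imaginary displacement of the source, and the second gives $b=0$.

By (2), keeping this coefficient fixed means

$$M=m\,(1-V^2)^{-3/2}\to\infty .$$

So the coefficient is not the energy, and the angular momentum diverges along these sequences when $a\neq0$.

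## 5. Limits with finite mass, spin invariant and charge

The two Casimir invariants of a massive spinning particle are fixed by $M$ and $W=MJ$. We now find all limits in which these and the charge stay finite.

**Theorem 2.** *Suppose that $M_j\to M$, $W_j=M_j^2a_j\to W$ and $e_j\to e$, all finite, and that $a_j\to a\in[0,\infty]$. Near any point where the limit is not flat, it has the following form, in the sense of Theorem 1.*

*(i) If $a<\infty$, it is the Kerr–Newman metric with parameters $(M,a,e)$ or, only when $M^2=a^2+e^2>0$, its near-horizon geometry.*

*(ii) If $a=\infty$, then $M=0$, and it is the wave (14) with charge $e$ and $\mathcal E^2\ell=W$.*

*In particular, if $M=W=e=0$, every limit is flat.*

*Proof.* Take the subsequence of Lemma 2.

Suppose $s>0$. If $\epsilon=0$, then (2) and the boundedness of $M_j$ and $e_j$ give $m=q=0$, a contradiction. Hence $\epsilon>0$, and $a_j\to\sqrt k/\epsilon$ is finite. The proof of Theorem 1 gives the metrics in (i).

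Suppose $s=0$. By (8) and (12), $\epsilon_j\to0$ and $k_j\to\alpha^2$. Choose a null vector $n$ at $x_0$ with $du(n)=1$, so that $\mu_j\to1$ and $E_j\to E$.

In the $j$-th spacetime put $L=\partial_\sigma\cdot n$, or $L=0$ if $a_j=0$. Set $A=2EL-K\epsilon$ and $B=L^2-Kk$. Carter's equations [22] read

$$\Sigma^2\dot r^2=E^2r^4+Ar^2+B+\mu\Sigma\Phi,\qquad \Sigma^2\dot p^2=-E^2p^4+Ap^2-B.\tag{17}$$

At $x_0$ we have $\Sigma=1$, and $\rho\dot\rho=w\cdot n$ is bounded. The sum of the two equations shows that $A_j$ is bounded, and the second then bounds $B_j$. Multiplying the definitions of $A$ and $B$ by $s_j^2$ gives

$$\mu_j\epsilon_j=s_j^2(2E_jL_j-A_j),\qquad \mu_jk_j=s_j^2(L_j^2-B_j).$$

Therefore $s_j|L_j|\to\alpha$ and, for some constant $C$,

$$\frac{\epsilon_j}{s_j}\to2|E|\alpha,\qquad \epsilon_j\le C\big(s_j^2+|E_j|\,s_j\sqrt{k_j}\big).\tag{18}$$

On the other hand, (2) gives

$$M_j=\frac{(1-\kappa_j)s_j^2}{\epsilon_j^{3/2}},\qquad W_j=\frac{(1-\kappa_j)^2s_j^4\sqrt{k_j}}{\epsilon_j^4},\qquad e_j^2=\frac{\kappa_js_j^2}{\epsilon_j^2}.\tag{19}$$

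Assume $E\alpha=0$. Then $s_j/\epsilon_j\to\infty$, and the boundedness of $e_j$ forces $\kappa_j\to0$. Along a subsequence, one of the two terms in the bound (18) dominates.

- If $\epsilon_j\le2Cs_j^2$, then $M_j\ge{\rm const}\cdot\epsilon_j^{-1/2}\to\infty$.
- If $\epsilon_j\le2C|E_j|s_j\sqrt{k_j}$, then $W_j\ge{\rm const}\cdot E_j^{-4}k_j^{-3/2}\to\infty$.

Both contradict the hypotheses, so $E\alpha\ne0$. Now $a_j=\sqrt{k_j}/\epsilon_j\to\infty$, and (18), (19) give

$$M=0,\qquad W=\frac{(1-\kappa)^2}{16\,\alpha^3E^4},\qquad e^2=\frac\kappa{4\alpha^2E^2}.$$

By (15), the limit is (14) with $\mathcal E^2\ell=W$.

Finally, when $M=W=e=0$, the metrics allowed by (i) and (ii) are all flat. ∎

## 6. Concluding remarks

We apply the results to three situations.

The first is the field of an uncharged light-like particle. If the rest mass vanishes and $J$ stays bounded, as proposed in [6], then $W\to0$. By Theorem 2 every $C^2$ limit is then flat, whatever boosts and coordinates are used. Example I shows that the threshold is sharp: any finite $W>0$ yields a curved limit, and that limit is necessarily (14). The scaling $M\to0$ at fixed $MJ$ is the one that contracts massive representations of the Poincaré group to Wigner's continuous-spin representations [24, 25].

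The twisting vacuum limits cannot be reached with bounded invariants by any other procedure either. Their Weyl tensor determines $m/\rho^3$ and $\pm U$, and hence $\rho$ up to a constant factor. This factor is real, because $\xi=-U\nabla\rho$ is real and not identically zero. The vanishing of $\epsilon$ is thus a local invariant, which distinguishes vacuum (D3) and (D4) from every metric in Theorem 2(i). Being of type D, they also differ from (14).

The second situation is the exterior of a black hole. Suppose $M_j^2\ge a_j^2+e_j^2$ and the base points lie on or outside the event horizon. With $|\rho|=1$ this gives $m\le\epsilon r\le\epsilon$ and $k+q^2\le m^2/\epsilon\le m$. Thus $s>0$ implies $\epsilon>0$, while $s=0$ implies $\alpha=0$. Every curved limit of black hole exteriors is therefore a Kerr–Newman metric, a near-horizon geometry or a plane wave.

The third is spherical symmetry. For $a_j=0$, fixed $M>0$ and $e_j\to M$, Theorem 2 leaves only the extreme Reissner–Nordström and Bertotti–Robinson geometries as curved limits. This answers the local form of the question in [12].

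For the Schwarzschild family with $r>0$ we have $p=k=L=\kappa=0$. By Theorem 1 and (17), the curved limits are Schwarzschild itself, the Kasner metric (D4) with $b=q=0$, and the plane waves

$$H=\frac{3(x^2-y^2)}{r(u)^5},\qquad (r^2/2)''=E^2-\frac1{r^3},\qquad r'^2=E^2-\frac c{r^2}+\frac2{r^3},$$

where $c=\lim K_j\epsilon_j\ge0$. All of these waves occur. For $c>0$ they are the Penrose limits computed in [15], and $c=0$ follows by continuity. This settles the completeness question left open in [11].

The classification is local and concerns $C^2$ convergence. It says nothing about curvature concentrated on an impulsive wave front, such as that in [1–5]. The global extensions of the limits and the case of a non-zero cosmological constant are not treated here.

## Appendix

Where $Q,P>0$, use the coframe

$$e^0=\sqrt{\frac Q\Sigma}\,(d\tau+p^2d\sigma),\quad e^1=\sqrt{\frac\Sigma Q}\,dr,\quad e^2=\sqrt{\frac\Sigma P}\,dp,\quad e^3=\sqrt{\frac P\Sigma}\,(d\tau-r^2d\sigma),$$

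oriented so that $*(e^0\wedge e^1)=-e^2\wedge e^3$. The identities below extend to the other regions by analyticity. We have

$$U=e^0\wedge e^1-i\,e^2\wedge e^3,\qquad \xi=\sqrt{Q/\Sigma}\;e_0+\sqrt{P/\Sigma}\;e_3,$$

and $U\bar U$ equals $+1$ on the timelike plane and $-1$ on the spacelike plane. These formulas and $\sqrt{-\det g}=\Sigma$ give (3) and (8).

We quote two standard facts [20, 23, 26]. First, the two-form $h=r\,e^0\wedge e^1+p\,e^2\wedge e^3$ satisfies $\nabla_Xh=X\wedge\xi$. Second, with $f=m-q^2/\bar\rho=s^2F$,

$$C=-{\rm Re}\big[f\rho^{-3}(3U\otimes U+I)\big],\qquad {\rm Ric}=-q^2\,U\bar U/\Sigma^2 .$$

The sign convention is such that $R_{0101}=-2m/r^3$ for Schwarzschild. The second fact is (6). The first gives the equation for $\chi$ in (5), since $Z:=\rho U=h^+$.

Lowering the index of $\xi$ gives

$$\xi^\flat=-\epsilon\,d\tau-k\,d\sigma+\frac{2mr-q^2}\Sigma\,(d\tau+p^2d\sigma).$$

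Its exterior derivative is $2\,{\rm Re}(fU/\rho^2)$. Since $\xi$ is a Killing vector, this is the equation for $\nabla\xi$ in (5).

Next differentiate $w_b=-Z_{bc}\xi^c$. The dual of $X\wedge\xi$ annihilates $\xi$, so

$$\nabla_aw_b=\xi_a\xi_b-\xi^2g_{ab}+Z_{bc}\nabla^c\xi_a=\xi_a\xi_b-\xi^2g_{ab}+\frac f{2\rho}\,g_{ab}+\frac{\bar f}{2\bar\rho^3}(Z\bar Z)_{ab}.$$

This is the last equation of (5).

Along a null geodesic, $\nabla_n(\chi n)=sEn$ and $n\cdot\chi n=0$, so $\mu$ is constant. The vector $\chi n$ is null, orthogonal to $n$, and has $\chi n\cdot\bar\chi n=2\mu$. On the screen, (6) gives the tidal operator

$$-3\,{\rm Re}\big(F\rho^{-5}\,\chi n\otimes\chi n\big)+\kappa\mu\,\Sigma^{-3}\,\mathbf 1,$$

whose eigenvalues are $\pm3\mu|F||\rho|^{-5}+\kappa\mu|\rho|^{-6}$.

Finally, expanding $\Sigma n_\perp^2=K=-\Sigma n_\parallel^2$ in the coframe gives

$$\Sigma^2\dot r^2=(Er^2+L)^2-KQ,\qquad \Sigma^2\dot p^2=KP-(Ep^2-L)^2,$$

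which is (17).
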